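\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\shS}{\mathscr{S}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\bF}{{\bar{F}}}
\newcommand{\tY}{{\tilde{Y}}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\pdeg}{pdeg}
\DeclareMathOperator{\Pic}{Pic}
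\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[The $p$-degree of del Pezzo surfaces]
{The $p$-degree of del Pezzo surfaces and Mori fiber spaces without sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14G17, 14J26, 14J30, 14J45, 14G05}

\begin{abstract}
We determine how imperfect the ground field has to be for each regular del Pezzo surface
that is geometrically integral but not geometrically normal. A field of $p$-degree two
always suffices. A field of $p$-degree one suffices for exactly two families, both in
characteristic two. One of them is known. The other has Picard number one, and is an
exception to a theorem of Fanelli and Schr\"oer. We classify its members up to isomorphism,
over arbitrary fields, by an equation of Weierstra\ss{} type. As an application, every
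curve in characteristic two is the base of a smooth three-dimensional Mori fiber space that has
no section.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $F$ be a field of characteristic $p>0$. A \emph{regular del Pezzo surface} over $F$ is a
regular projective surface $V$ with $h^0(\O_V)=1$ and $-K_V$ ample. The minimal model program
produces such surfaces as generic fibers of Mori fibrations $f:Z\to B$ of relative dimension two,
where $Z$ has terminal singularities. Since the function field $F=k(B)$ is imperfect,
$V$ may become non-normal or non-reduced over the algebraic closure $\bF$.
Koll\'ar's work on extremal rays \cite{Ko} led to the question whether this happens on threefolds.

Patakfalvi and Waldron \cite{PW} showed that $V$ is geometrically normal for $p\geq 5$.
For the remaining primes, Fanelli and Schr\"oer brought in the \emph{$p$-degree}
$\pdeg(F)=\dim_F\Omega^1_{F/\ZZ}$, which equals $\dim(B)$ for $F=k(B)$. Their main theorem
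(\cite{FS}, Theorems 14.1 and 15.2) asserts that $V$ is geometrically normal if $\pdeg(F)\leq 1$ and $\rho(V)=1$.
They also found geometrically non-normal surfaces with $\pdeg(F)=1$, $\rho(V)=2$ and $K_V^2=6$.
Later Tanaka \cite{T24} and Bernasconi and Martin \cite{BM} bounded the invariants of geometrically integral
surfaces, and Bernasconi and Tanaka \cite{BT} sorted the geometrically non-normal ones among them into families.

Here we compute the exact $p$-degree that each of these surfaces requires.
Write $\pdeg(V)$ for the smallest $p$-degree of an extension field $F'$ such that $V\otimes_FF'$ is still regular.
Our main result makes no assumption on the ground field or on the Picard number:

\begin{maintheorem}
{\rm (See \ref{main}.)}
Let $V$ be a regular del Pezzo surface that is geometrically integral but not geometrically normal.
If $K_V^2=6$, or if $K_V^2=2$ and $h^1(\O_V)\neq 0$, then $p=2$ and $\pdeg(V)=1$.
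In all other cases $\pdeg(V)=2$.
\end{maintheorem}

Geometric integrality is automatic in $p$-degree one. In general it cannot be dropped:
Tanaka \cite{T26} constructs geometrically non-reduced surfaces with $K_V^2$ arbitrarily large,
whereas $K_V^2$ is bounded in terms of $\pdeg(V)$ by \cite{T24}. We do not treat these surfaces.

The case $K_V^2=2$, $h^1(\O_V)\neq0$ has Picard number one, and it does occur.
So the theorem of Fanelli and Schr\"oer holds for $p\geq 3$, where we give a new proof,
but it is false for $p=2$. The gap is located at the end of Section \ref{construction}.
We find all the exceptions. Let $p=2$, let $t\in F$ be a non-square, and let $a=(a_1,\ldots,a_6)\in F^6$ with
$(a_1,a_2,a_3)\neq 0$. We shall see that the smooth affine surface defined by
\begin{equation}
\label{weierstrass}
\Phi_a=\xi^2+t\eta^4+t^3\zeta^8+a_1\xi+a_2\eta+a_3\zeta+a_4(\eta^2+t\zeta^4)+a_5\zeta^2+a_6
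\end{equation}
has a natural compactification $V(t,a)$, which is a regular del Pezzo surface.

\begin{maintheorem}
{\rm (See \ref{invariants}, \ref{normal form} and \ref{isomorphisms}.)}
Over any field, the surfaces with $K_V^2=2$ and $h^1(\O_V)\neq0$ in the preceding theorem are precisely the $V(t,a)$.
We have $V(t,a)\simeq V(t,a')$ if and only if
$$
\Phi_{a'}(\lambda^4\xi+\mu^2\eta+\nu\zeta+r_1,\;\lambda^2\eta+\mu\zeta+r_2,\;\lambda\zeta+r_3)=\lambda^8\,\Phi_a(\xi,\eta,\zeta)
$$
for some $\lambda\in F^\times$ and $\mu,\nu,r_1,r_2,r_3\in F$.
\end{maintheorem}

This answers Koll\'ar's question with an explicit list. The normal form also works in families:

\begin{maintheorem}
{\rm (See \ref{fibrations} and \ref{no section}.)}
Let $k$ be an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item The generic fiber of a Mori fibration from a terminal threefold to a curve is geometrically normal,
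unless $p=2$ and it is one of the $V(t,a)$.
\item If $p=2$, then for every smooth projective curve $B$ there is a Mori fibration $Z\to B$ from a smooth projective
threefold that has no section. All its fibers are geometrically integral and geometrically non-normal.
\end{enumerate}
\end{maintheorem}

In particular, the statements that regular del Pezzo surfaces over $C_1$-fields have rational points, and that
terminal del Pezzo fibrations over curves have sections (\cite{BT}, Theorems 1.4 and 1.5(1)), also fail in characteristic two.

Like \cite{FS}, we start from Reid's classification \cite{Re}, and Proposition \ref{two types} is taken from there.
The use of inseparable double coverings attached to cohomology classes goes back to Ekedahl \cite{Ek}.
After Schr\"oer's examples of irregular weak del Pezzo surfaces \cite{S07}, Maddock \cite{Ma} obtained irregular regular
del Pezzo surfaces as quotients of quadrics by foliations, over fields of higher $p$-degree.
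Quotients by homogeneous derivations of degree one are also used by Waldron and Witaszek \cite{WW}
and by Tanaka \cite{T26}. Moreover, \cite{T26}, Theorem 1.4 shows that regular del Pezzo surfaces with
$\chi(\O_V)=0$ are covered by quadrics. What we add in that direction is that, for our surfaces,
the derivation can be brought into a form without any parameters.

\medskip
The paper is organized as follows:
Section \ref{regularity} contains an upper bound for $\pdeg(V)$ valid for all regular algebraic schemes,
which is applied to del Pezzo surfaces in Section \ref{non-normal}.
In Section \ref{degree one} we find the numerical possibilities in $p$-degree one.
The surfaces $V(t,a)$ are constructed in Section \ref{construction} and characterized in Section \ref{normal forms}.
The last two sections contain the main theorem and the results on threefolds.

\section{Regularity and \texorpdfstring{$p$}{p}-degree}
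\label{regularity}

Let $V$ be a regular scheme of finite type over a field $F$ of characteristic $p>0$, of pure dimension $n$.

\begin{definition}
The \emph{$p$-degree} $\pdeg(V)$ is the minimum of $\pdeg(F')$, taken over all field extensions
$F\subset F'$ such that $V_{F'}=V\otimes_FF'$ is regular.
\end{definition}

Thus $\pdeg(V)=0$ if and only if $V$ is smooth. For a point $b\in V$ put
$$
c(b)=\dim_{\kappa(b)}\big(\Omega^1_{V/F}\otimes\kappa(b)\big)-n.
$$
This function is upper semicontinuous and compatible with ground field extensions.
It is positive exactly on the locus of non-smoothness $\Sing(V/F)$, which we regard as the closed subscheme defined by
the $n$-th Fitting ideal of $\Omega^1_{V/F}$. At a closed point of $V_\bF$ the embedding dimension is $n+c$.

We shall use the Jacobian criterion in the following form. Cover $V$ by finitely many charts, each open in a complete
intersection $f_1=\ldots=f_h=0$ in $\AA^{n+h}_F$. For an $\bF$-valued point $b$ of a chart, let
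$\Lambda_b\subset\bF^h$ be the space of linear relations among the gradients of the $f_i$ at $b$. It has dimension $c(b)$.
Writing $d_Ff$ for the result of applying $d:F\to\Omega^1_{F/\ZZ}$ to the coefficients of $f$, we get a linear map
$$
\Lambda_b\lra\Omega^1_{F/\ZZ}\otimes_F\bF,\qquad (\lambda_i)\longmapsto\sum\lambda_i\,(d_Ff_i)(b).
$$
For every local ring $(A,\maxid,\kappa)$ containing $\FF_p$, the map $\maxid/\maxid^2\to\Omega^1_{A/\ZZ}\otimes\kappa$ is injective.
So for $F\subset F'\subset\bF$, the scheme $V_{F'}$ is regular at the image of $b$ if and only if the absolute differentials
$df_i$ are linearly independent there. In other words, if and only if
\begin{equation}
\label{jacobian}
\text{the composite map $\Lambda_b\lra\Omega^1_{F'/\ZZ}\otimes_{F'}\bF$ is injective.}
\end{equation}

\begin{proposition}
\label{upper bound}
Let $r\geq 0$ be an integer with $\dim\overline{\{b\}}+c(b)\leq r$ for all $b\in\Sing(V/F)$.
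Then $V_{F'}$ is regular for some purely inseparable extension $F\subset F'$ with $\pdeg(F')\leq r$.
\end{proposition}

\proof
The differentials of the coefficients of all our equations span a subspace $\Omega_0\subset\Omega^1_{F/\ZZ}$
with a finite basis $dt_1,\ldots,dt_m$. Since $V$ is regular, each $\Lambda_b$ embeds into $\Omega_0\otimes\bF$.
The pairs $(b,\lambda)$ with $b$ non-smooth and $\lambda\in\Lambda_b$ form a variety of dimension at most $r$ over each chart.
Hence the images of all $\Lambda_b$ lie in a closed cone $\Gamma\subset\Omega_0\otimes\bF$ of dimension at most $r$.

We may assume that the span of the $dt_i$ with $i>r$ meets $\Gamma$ only in the origin. This is vacuous for $m\leq r$.
Otherwise $F$ is imperfect, so $F^p$ is infinite, and it suffices to replace $t_i$ by $\sum_jc_{ij}t_j$
for a general invertible matrix $(c_{ij})$ over $F^p$.

Extend $t_1,\ldots,t_m$ to a $p$-basis of $F$. Let $F'$ be obtained by adjoining all $p$-power roots of all its members,
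except for the $t_i$ with $i\leq r$. The latter form a $p$-basis of $F'$. So the kernel of
$\Omega_0\otimes\bF\to\Omega^1_{F'/\ZZ}\otimes\bF$ is spanned by the $dt_i$ with $i>r$, and \eqref{jacobian} holds for all $b$.
\qed

\section{Geometrically non-normal del Pezzo surfaces}
\label{non-normal}

Throughout this section, $V$ is a regular del Pezzo surface over $F$ that is geometrically integral but not geometrically normal.
Put $Y=V_\bF$ and let $\tY\to Y$ be the normalization. This is a universal homeomorphism, because $V$ is geometrically unibranch.
The conductor ideal defines curves $C\subset Y$ and $R\subset\tY$.
The pullback $A$ of $-K_V$ to $\tY$ is an ample Cartier divisor with $K_\tY+R\sim-A$.
As $Y$ is Gorenstein, we have
\begin{equation}
\label{lengths}
\length(\O_{R,\gamma})=2\length(\O_{C,\gamma})
\end{equation}
at each generic point $\gamma\in C$, both lengths being taken over $\O_{C,\gamma}$ (\cite{Re}, Theorem 3.2).

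Write $L$ for a line in $\PP^2=\PP(1,1,1)$, or a ruling of the cone $\PP(1,1,e)$.
Then $mL$ is Cartier if and only if $e\mid m$. On the Hirzebruch surface $\FF_e$, write $E$ for a section with $E^2=-e$ and $G$ for a fiber.
By \cite{Re}, Theorem 1.1 the curve $R$ is a plane conic with $A\cdot R=2$, and the possible divisor classes are as follows:
$$
\begin{array}{l|c|c|c|c}
\tY   & \PP(1,1,e),\ e\geq 1 & \PP^2 & \FF_e    & \FF_e\\
\hline
R     & 2L                   & L     & E+G      & E\\
A     & eL                   & 2L    & E+(e+1)G & E+(e+2)G\\
K_V^2 & e                    & 4     & e+2      & e+4
\end{array}
$$
The next statement collects what we need from \cite{FS}, Sections 3 and 5.
We include a short proof, so that nothing below depends on the faulty part of that paper.

\begin{proposition}
\label{two types}
The curve $C$ is integral, and one of the following holds:
\begin{enumerate}
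\item[(S)] $p=2$, and $R\simeq\PP^1$ lies in the smooth locus of $\tY$.
\item[(N)] $\tY=\PP(1,1,e)$ and $R=2L$, with either $p=2$ and $e\mid 4$, or $p=3$ and $e\mid 3$.
At the generic point $\gamma\in C$, the surface $Y$ has an ordinary cusp.
\end{enumerate}
In both cases $\O_\tY/\O_Y$ has length one at the generic point of $C$, and $\O_\tY^p\subset\O_Y$.
\end{proposition}

\proof
Suppose that $R$ is reduced. Then so is $C$, and by \eqref{lengths} each component of $R$ is purely inseparable of degree two over its image.
So $p=2$. Since $A$ comes from $Y$, it has even degree on each component, and $A\cdot R=2$ shows that $R$ is integral.
For $e\geq2$, an integral member of $|2L|$ on $\PP(1,1,e)$ exists only if $e=2$, and then it avoids the vertex. This gives (S).

If $R$ is not reduced, the table shows that $\tY=\PP(1,1,e)$ and $R=2L$. From $A\cdot L=1$ we see that $L\to C_{\rm red}$ is birational.
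By \eqref{lengths}, the ring $\O_{C,\gamma}$ is a field $\kappa$. Choosing a coefficient field that contains $\bF$, we get
$$
\O_{Y,\gamma}^\wedge=\kappa[[u^2,u^3]]\subset\kappa[[u]]=\O_{\tY,\gamma}^\wedge.
$$
The ideal of $\Sing(Y/\bF)$ in the left ring is $(2u^3,3u^4)$. It is extended from a discrete valuation ring on $V$, hence principal.
This forces $p\leq 3$. The divisorial part of $\Sing(V/F)$ is a Cartier divisor, with pullback $4L$ for $p=2$ and $3L$ for $p=3$.
This gives (N).

In both cases $C$ is irreducible and generically reduced, and it has no embedded points because $\O_C\subset\O_R$.
The last two assertions are clear at the generic point of $C$. The inclusion then holds everywhere, because $Y$ is Cohen--Macaulay.
\qed

\medskip
An integral member of $|E+G|$ exists only for $e\leq 1$. So the table now gives:

\begin{corollary}
\label{table}
We have $K_V^2=6$ if and only if $V$ is of type {\rm (S)} with $R^2=-2$, and then $(\tY,R)=(\FF_2,E)$.
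If $K_V^2=2$, then $p=2$, and $\tY\subset\PP^3$ is a normal quadric with hyperplane class $A$.
\end{corollary}

\begin{proposition}
\label{at most two}
We have $\pdeg(V)\leq 2$.
\end{proposition}

\proof
By Proposition \ref{upper bound}, it suffices to show that $c\leq 1$ at the generic point of $C$ and $c\leq 2$ at all closed points of $Y$.
Outside $C$ there is at most the vertex of a quadric cone, where $c=1$. Let $b\in C$ be a closed point, and $\mu$ be the multiplicity of $Y$ at $b$.
Since $Y$ is a local complete intersection, $2^{c(b)}\leq\mu$. Moreover, $\mu$ is the multiplicity of the ideal $\maxid_b\O_{\tY,b}$.
This ideal contains the ideal of $R$ and the $p$-th powers of all non-units.

In case (S) it therefore contains $u,v^2$ for suitable local parameters $u,v$. So $\mu\leq 2$, and $c\leq 1$ along $C$.
In case (N) we have $c=1$ at the generic point, where $Y$ has an ordinary cusp.
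If $\tY$ is smooth at $b$, our ideal contains $u^2,v^p$, and $\mu\leq 6$.
At the vertex, the complete local ring of $\tY$ is the $e$-th Veronese subring of $\bF[[u,v]]$, with $L$ given by $u=0$.
Our ideal contains $u^2v^{e-2}$ and $u^e+v^{ep}$. These have intersection multiplicity $2ep+e(e-2)$ in $\bF[[u,v]]$, which has rank $e$ over the subring.
Hence $\mu\leq 2p+e-2\leq 7$. In all cases $\mu<8$, and thus $c(b)\leq 2$.
\qed

\medskip
Surfaces of degree six exist over every imperfect field of characteristic two (\cite{FS}, Proposition 14.5).
Their structure is known from \cite{FS} and \cite{BT}, and it determines the $p$-degree:

\begin{proposition}
\label{degree six}
If $K_V^2=6$, then $V$ is the blowing-up of a regular twisted form $W$ of $\PP(1,1,2)$ in its unique non-smooth point.
We have $\rho(V)=2$ and $\pdeg(V)=1$.
\end{proposition}

\proof
Here $p=2$ and $(\tY,R)=(\FF_2,E)$. The image $D\subset V$ of $E$ has $D^2<0$ and $K_V\cdot D<0$.
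By Castelnuovo's criterion (\cite{Li}, Theorem 27.1), it is the exceptional curve for the blowing-up of a closed point $b$ on a regular surface $W$.
The surface $W_\bF$ is Cohen--Macaulay and smooth outside one point, hence normal. So it is the contraction $\PP(1,1,2)$ of $E$, and $\rho(V)=2$.

By Proposition \ref{upper bound}, the surface $W_{F'}$ is regular for some $F'$ of $p$-degree one.
The scheme $\Sing(W/F)$ has degree two over $F$, as one sees from the local equation $x^2+yz$.
Regular rational points are smooth, so this scheme is a reduced point of degree two, both over $F$ and over $F'$.
Hence $V_{F'}$ is the blowing-up of a reduced closed point on a regular surface, and thus regular.
\qed

\section{Ground fields of \texorpdfstring{$p$}{p}-degree one}
\label{degree one}

We begin with some notation for double coverings in characteristic two. Let $V$ be a regular surface and $\pi:X\to V$ be finite and flat of degree two,
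with $\O_X^2\subset\O_V$. The exact sequence
\begin{equation}
\label{basic sequence}
0\lra\O_V\lra\pi_*\O_X\stackrel{\delta}{\lra}\shL\lra 0
\end{equation}
defines an invertible sheaf $\shL$, and we put $\O_X(1)=\pi^*\shL$. Locally $\O_X=\O_V[v]$ with $v^2\in\O_V$, and $\delta=\partial/\partial v$.
So $\delta:\O_X\to\O_X(1)$ is a derivation that \emph{vanishes nowhere}, in the sense that its image generates $\O_X(1)$.
Duality gives $\omega_{X/V}=\O_X(-1)$.

Now let $V$ be as in Section \ref{non-normal}, and suppose that $\pdeg(F)=1$. Then $K=F^{1/p}=F(s)$ has degree $p$ over $F$.
Let $X$ be the normalization of $V_K$. The projection $\pi:X\to V$ is purely inseparable of degree $p$, and flat because $X$ is Cohen--Macaulay and $V$ is regular.
We take intersection numbers on $V$ over $F$, and on $X$ over $K$, so that $\pi^*$ preserves them.

\begin{lemma}
\label{one step}
We have $X\otimes_K\bF=\tY$.
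\end{lemma}

\proof
The map $\Omega^1_{F/\ZZ}\to\Omega^1_{K/\ZZ}$ is zero. By \eqref{jacobian}, the surface $V_K$ is singular along the image of $C$.
So $X\otimes_K\bF\to Y$ is not an isomorphism at the generic point of $C$. Since $\O_\tY/\O_Y$ has length one there,
$X\otimes_K\bF$ is regular in codimension one. Being Cohen--Macaulay, it is normal.
\qed

\begin{proposition}
\label{char two}
If $p=2$ and $\pdeg(F)=1$, then either $K_V^2=6$, or $K_V^2=2$ and $h^1(\O_V)=1$.
\end{proposition}

\proof
Put $z=\delta(s)\in H^0(V,\shL)$. Locally $\O_{V_K}=\O_V[zv]\subset\O_V[v]=\O_X$, and the conductor is $z\O_X$.
So the curve $R_0\subset X$ given by $z=0$ has base-change $R$.
Since $\delta$ is $\O_V$-linear and $\delta(K)\subset Fz$, it induces a $K$-linear derivation $\O_{R_0}\to\O_{R_0}(1)$.
The corresponding map $\Omega^1_{R_0/K}\to\O_{R_0}(R_0)$ is surjective. In case (S) it must be bijective, so $R^2=-2$ and $K_V^2=6$.

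In case (N), the divisor $R=2L$ is Cartier, so $e\leq 2$, and $\shL\equiv-\frac{2}{e}K_V$.
Taking Euler characteristics over $F$ in \eqref{basic sequence} and using Riemann--Roch, we get
$$
2=\chi(\O_V)+\chi(\shL)=2\chi(\O_V)+1+2/e.
$$
Hence $e=2$ and $\chi(\O_V)=0$. As $h^2(\O_V)=0$, the assertion follows.
\qed

\medskip
In characteristic three, Riemann--Roch gives a congruence:

\begin{lemma}
\label{congruence}
Let $p=3$, let $V'$ be a regular projective surface over $F$, and let $X'$ be a smooth projective surface over $K$.
If $\pi:X'\to V'$ is a finite purely inseparable $F$-morphism of degree three, then $\pi^*K_{V'}-K_{X'}\sim2\Delta$ for a divisor $\Delta$ with $3\mid\Delta^2$.
\end{lemma}

\proof
The morphism is flat, and its fibers are local Gorenstein algebras of rank three. Such algebras are generated by one element.
So locally $\O_{X'}=\O_{V'}[v]/(v^3-g)$, and $\Omega^1_{X'/V'}=\O_{X'}(\Delta)$ is invertible.
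Put $\shE=\pi_*\O_{X'}$. The powers of the ideal of the diagonal give a filtration on $\pi^*\shE$ with quotients $\O_{X'}(i\Delta)$ for $i=0,1,2$.
The last quotient is dual to $\omega_{X'/V'}$, which gives the formula for the canonical classes.
Furthermore $\pi^*c_1(\shE)=3\Delta$ and $\pi^*\operatorname{ch}_2(\shE)=\frac52\Delta^2$. Riemann--Roch for $\shE$ reads
$$
3\chi_K(\O_{X'})=3\chi_F(\O_{V'})-\tfrac32\,\Delta\cdot\pi^*K_{V'}+\tfrac52\,\Delta^2,
$$
where the index indicates the field over which dimensions are taken. Thus $3\mid\Delta^2$.
\qed

\begin{proposition}
\label{char three}
The case $p=3$ and $\pdeg(F)=1$ is impossible.
\end{proposition}

\proof
We are in case (N) with $e=1$ or $e=3$. For $e=1$ the surface $X$ is smooth, and Lemma \ref{congruence} applies with $\Delta\equiv L$.
But $L^2=1$, contradiction.

Let $e=3$. Write $x\in X$ for the image of the vertex, and $b=\pi(x)$. The point $x$ is $K$-rational. Indeed, the image of
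$\omega_X\otimes\omega_X^\vee\to\O_X$ commutes with ground field extensions. On the third Veronese subring of $\bF[u,v]$,
the modules $\omega$ and $\omega^\vee$ are spanned by the forms of degree $\equiv1$ and $\equiv 2$ modulo three, so this image is the maximal ideal of the vertex.
It follows that $\O_{X,x}$ has multiplicity three, and that the blowing-up $X'$ of $x$ is a twisted form of $\FF_3$.

The parameter ideal $\maxid_b\O_{X,x}$ has colength at most three, because $\pi$ is flat of degree three.
Since $\O_{X,x}$ is Cohen--Macaulay, this colength is its multiplicity, which therefore equals the multiplicity of $\maxid_x$.
By the theorem of Rees \cite{Rs}, the ideal is a reduction of $\maxid_x$, so it generates $\O_{X'}(-E)$.
Thus $\pi$ lifts to a morphism $X'\to V'$ to the blowing-up of $b\in V$, and the exceptional curve pulls back to $E$.
This morphism is finite, because $E^2\neq0$ shows that $E$ is not contracted.
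Computing on $\FF_3$, the pullback of $K_{V'}$ is $-(E+3G)+E=-3G$, whereas $K_{X'}=-2E-5G$.
So $\Delta\equiv E+G$ and $\Delta^2=-1$, in contradiction to Lemma \ref{congruence}.
\qed

\section{Some irregular surfaces of degree two}
\label{construction}

We now construct the surfaces $V(t,a)$. With the application to threefolds in mind, we work over a ring $\Lambda$ of characteristic two, with elements
$t,a_1,\ldots,a_6$ such that $a_1,a_2,a_3$ generate the unit ideal. We assume one of the following:
\begin{enumerate}
\item[(a)] $\Lambda=F$ is a field and $t$ is not a square.
\item[(b)] $\Spec(\Lambda)$ is a smooth connected curve over an algebraically closed field, $dt$ has no zeros, and $a_1=0$.
\end{enumerate}
In both cases $\tilde\Lambda=\Lambda[s]/(s^2-t)$ is regular. On the polynomial ring $\tilde\Lambda[x,y,w,z]$ consider the $\Lambda$-linear derivation $\delta$ of degree one given by
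\begin{equation}
\label{derivation}
\delta(s)=z,\qquad\delta(x)=y^2,\qquad\delta(y)=w^2,\qquad\delta(w)=\delta(z)=0.
\end{equation}
We have $\delta\circ\delta=0$, as this is a derivation that kills all generators. The image of the space of linear forms under $\delta$ is spanned over $\Lambda$ by
\begin{equation}
\label{six forms}
zx+sy^2,\quad zy+sw^2,\quad zw,\quad y^2,\quad w^2,\quad z^2.
\end{equation}
So $\delta$ annihilates the quadratic form
$$
q_a=x^2+a_1(zx+sy^2)+a_2(zy+sw^2)+a_3zw+a_4y^2+a_5w^2+a_6z^2,
$$
and acts on $S=\tilde\Lambda[x,y,w,z]/(q_a)$. The kernel $S^\delta$ contains all squares, hence is finitely generated. We define
$$
X=\Proj(S)\qquad\text{and}\qquad V=V(t,a)=\Proj(S^\delta).
$$
The projection $\pi:X\to V$ is a finite homeomorphism, and $\O_V$ is the kernel of the induced derivation $\delta:\O_X\to\O_X(1)$.

This derivation vanishes nowhere. Indeed, $y,w,z$ have no common zero on $X$, and
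$$
\delta(s)=z,\qquad\delta(y/w)=w,\qquad\delta(x/y)=y+xw^2/y^2
$$
generate $\O_X(1)$ where $z\neq 0$, where $w\neq 0$, and along $z=w=0$, respectively.
If $\delta(v)$ is a local generator, then $d=\delta/\delta(v)$ is a derivation of $\O_X$ with $d(v)=1$ and $d\circ d=0$.
Writing $h=(h+v\,dh)+v\,dh$, we see that $\O_X=\O_V\oplus\O_Vv$.
So $\pi$ is flat of degree two. The image $\shL$ of $\delta$ is an invertible $\O_V$-module with $\pi^*\shL=\O_X(1)$,
it equals the kernel of $\delta:\O_X(1)\to\O_X(2)$, and we have the sequence \eqref{basic sequence}.
In particular $z$ and $w$ are sections of $\shL$. Let $D\subset V$ be the divisor $z=0$.

The geometric fibers of $X\to\Spec(\tilde\Lambda)$ are quadric cones $\PP(1,1,2)$. To see this, write $q_a=z\ell+m^2$ on such a fiber,
where $\ell=a_1x+a_2y+a_3w$ and $m^2=x^2+(a_4+sa_1)y^2+\ldots$. The linear forms $z,\ell,m$ are clearly independent if $a_1=0$.
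For $a_1\neq 0$ we are in case (a), and a dependence would give $a_4+sa_1=(a_2/a_1)^2$, so $s\in F$.

\begin{proposition}
\label{regular}
The scheme $V$ is regular, and $\pi^*\omega_{V/\Lambda}\simeq\O_X(-1)$. The smooth locus of $V\to\Spec(\Lambda)$ is $V\smallsetminus D$,
and this is the hypersurface $\Phi_a=0$ in $\AA^3_\Lambda$. All geometric fibers of $V\to\Spec(\Lambda)$ are integral and non-normal.
\end{proposition}

\proof
On the chart $z=1$, the invariant functions
$$
\xi=x+sy^2,\qquad\eta=y+sw^2,\qquad\zeta=w
$$
are coordinates over $\tilde\Lambda$, in which $\delta$ becomes $\partial/\partial s$.
We have $y^2=\eta^2+t\zeta^4$ and $x^2=\xi^2+t\eta^4+t^3\zeta^8$. So $q_a$ becomes $\Phi_a$, and
\begin{equation}
\label{affine part}
X\smallsetminus\pi^{-1}(D)=(V\smallsetminus D)\otimes_\Lambda\tilde\Lambda.
\end{equation}
The gradient of $\Phi_a$ is $(a_1,a_2,a_3)$, hence $V\smallsetminus D$ is smooth.

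On the chart $w=1$, the functions $\sigma=s+zy$, $u=x+y^3$, $\tau=y^2$ and $z$ are invariant.
In terms of $\sigma,u,y,z$ the derivation is $\partial/\partial y$. So here $V$ is given in $\AA^4_\Lambda$ by
\begin{gather*}
\sigma^2+z^2\tau=t,\\
u^2+\tau^3+a_1(zu+\sigma\tau)+a_2\sigma+a_3z+a_4\tau+a_5+a_6z^2=0.
\end{gather*}
Along $z=0$, the absolute differential of the first equation is $dt\neq 0$, and its relative differential vanishes. So $V$ is not smooth there.
To see that $V$ is regular, it suffices to check that the partial derivatives
$$
\tau^2+a_1\sigma+a_4,\qquad a_1\tau+a_2,\qquad a_1u+a_3
$$
of the second equation with respect to $\tau,\sigma,z$ have no common zero on $D$. This is clear if $a_1=0$.
Otherwise we are in case (a). At a common zero we would get $\tau\in F$ and then $\sigma\in F$, although $\sigma^2=t$.

It remains to look at the subscheme $T\subset V$ given by $z=w=0$. Its preimage in $X$ lies in the chart $y=1$, and is the spectrum of
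$\tilde\Lambda[x]/(x^2+a_4+sa_1)$, where $\delta$ acts as $\partial/\partial x$. So $T=\Spec(\tilde\Lambda)$.
This is a regular scheme of codimension two cut out by two equations, hence $V$ is regular along $T$.

The fibers of $V$ are Cohen--Macaulay surfaces, and $D$ meets each of them in an irreducible curve.
By \eqref{affine part} they are geometrically integral. The locus of non-smoothness is closed, so it is all of $D$, and the geometric fibers are non-normal.
The formula for $\omega_{V/\Lambda}$ follows from $\omega_{X/\Lambda}\simeq\O_X(-2)$ and $\omega_{X/V}=\O_X(-1)$.
\qed

\begin{corollary}
\label{invariants}
In case {\rm (a)}, the scheme $V=V(t,a)$ is a regular del Pezzo surface that is geometrically integral but not geometrically normal, with
$$
K_V^2=2,\qquad h^1(\O_V)=1,\qquad\rho(V)=1,\qquad\pdeg(V)=1.
$$
\end{corollary}

\proof
Put $K=F(s)$. We have $H^0(V,\O_V)=K^\delta=F$, and $\pi^*\omega_V=\O_X(-1)$ shows that $-K_V$ is ample with $K_V^2=2$.
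The kernel of $\Pic(V)\to\Pic(X)\simeq\ZZ$ is annihilated by two, so $\Pic(V)$ has rank one.
The forms \eqref{six forms} are linearly independent over $F$ in $S_2$, and $\dim_FS_1=8$. Hence $h^0(\shL)=2$. The exact sequence
\begin{equation}
\label{cohomology}
0\lra F\lra K\lra H^0(V,\shL)\lra H^1(V,\O_V)\lra H^1(X,\O_X)=0
\end{equation}
gives $h^1(\O_V)=1$. Finally, extend $t$ to a $p$-basis of $F$, and adjoin all $2$-power roots of the other members.
The resulting field $F'$ has $p$-degree one, and $t$ is not a square in it. So $V_{F'}$ is regular, by Proposition \ref{regular} over $F'$.
\qed

\medskip
For a concrete example, let $F=k(t)$ with $k$ algebraically closed, and consider
$$
\xi^2+t\eta^4+t^3\zeta^8+\eta=1/t.
$$
This equation has no solution in $F$. Indeed, the $t$-adic valuations of the first three terms, if finite, are $\equiv 0$ modulo two, $\equiv 1$ modulo four and $\equiv 3$ modulo eight.
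So the valuation of their sum is the minimum of the three, and differs from $-1$. This excludes solutions in which $\eta$ has no pole at $t=0$.
If $\eta$ has a pole of order $m\geq 1$, the left side has a pole of order at least $4m-1\geq 3$, which is also impossible.
Rational points on regular schemes lie in the smooth locus, so the corresponding del Pezzo surface has no rational point.

The surfaces $V(t,a)$ contradict \cite{FS}, Theorem 11.1, and with it Theorem 14.1.
The gap lies in the proof of Proposition 11.10 of that paper. There a curve $D''\equiv-K_V$ through the base point of a certain pencil is claimed to belong to the pencil,
by comparing restrictions to the conductor curve. This comparison breaks down if $D''$ is the curve of non-smoothness $D$ itself,
and $D$ does pass through the base point.

\section{Normal forms}
\label{normal forms}

In this section the ground field $F$ is arbitrary. We show that the preceding construction gives all surfaces of its kind.

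\begin{theorem}
\label{normal form}
Let $V$ be a regular del Pezzo surface that is geometrically integral but not geometrically normal, with $K_V^2=2$ and $h^1(\O_V)\neq 0$.
Then $p=2$, and there is an inseparable quadratic extension $F\subset K$ with the following property:
for each $s\in K\smallsetminus F$ we have $V\simeq V(s^2,a)$ for some $a\in F^6$ with $(a_1,a_2,a_3)\neq0$.
\end{theorem}

\proof
By Corollary \ref{table} we have $p=2$, and $\tY$ is a normal quadric with $K_\tY\sim-2A$.

\medskip
{\bf Step 1:} \emph{There is a double covering $\pi:X\to V$ as in \eqref{basic sequence}, such that $K=H^0(X,\O_X)$ is an inseparable quadratic extension,
$X\otimes_K\bF=\tY$, and $\O_X(1)$ induces $A$.}
This can be extracted from \cite{T26}, Theorem 1.4. We give the argument in our situation.

We have $H^1(V,\omega_V)\neq 0$, and $H^1(V,\omega_V^{\otimes n})=0$ for $n\gg 0$, by Serre duality.
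So for some $n\geq 1$ there is a non-zero class in $H^1(V,\omega_V^{\otimes n})$ that is killed by Frobenius.
Represent it by a cocycle $c_{ij}$, and write $c_{ij}^2=g_i+g_j$. The equations $v_i^2=g_i$ and $v_i+v_j=c_{ij}$ define a double covering $\pi:X\to V$
with $\shL=\omega_V^{\otimes-n}$. The Gorenstein surface $X$ is integral, for otherwise the $g_i$ would be squares on the normal surface $V$, and our class would vanish.

On $\tY$ we have $c_{ij}=b_i+b_j$, because $H^1(\tY,\O_\tY(-nA))=0$. The $g_i+b_i^2$ define a global section of $\O_\tY(-2nA)$, so $g_i=b_i^2$.
Thus $(X\otimes_F\bF)_{\rm red}$ is birational to $Y$, and its normalization is $\tY$.
Let $X'$ be the normalization of $X$. The field $K=H^0(X',\O_{X'})$ is purely inseparable over $F$, so $\tY$ is also the normalization of $(X'\otimes_K\bF)_{\rm red}$.

By \cite{T18}, Theorem 4.2, the pullback of $K_{X'}$ to $\tY$ is linearly equivalent to $K_\tY+\Delta_1$ for an effective divisor $\Delta_1$,
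which can be taken non-zero unless $X'$ is geometrically normal over $K$.
Let $\Delta_2$ be the pullback of the conductor divisor of $X'\to X$. From $\omega_X=\pi^*\omega_V^{\otimes n+1}$ we get
$$
\Delta_1+\Delta_2\sim-(n+1)A-K_\tY\sim(1-n)A.
$$
Hence $n=1$ and $\Delta_1=\Delta_2=0$. So $X=X'$ and $X\otimes_K\bF=\tY$.
Computing the selfintersection of $\O_X(1)$ over $F$ gives $2K_V^2=[K:F]A^2$, and thus $[K:F]=2$.

\medskip
{\bf Step 2:} \emph{Choice of coordinates.}
The ring $S=\bigoplus_m H^0(X,\O_X(m))$ is the coordinate ring of a geometrically integral quadric in $\PP^3_K$.
Tensoring \eqref{basic sequence} with the powers of $\shL$, we get a derivation $\delta$ of degree one on $S$, with kernel $\bigoplus_m H^0(V,\shL^{\otimes m})$.
In particular $V=\Proj(S^\delta)$. From $H^1(X,\O_X)=H^2(V,\O_V)=0$ we infer $H^1(V,\shL)=0$. Consequently
\begin{equation}
\label{exactness}
\delta(S_1)=H^0(V,\shL^{\otimes2})=S_2^\delta.
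\end{equation}
Put $t=s^2$ and $z=\delta(s)$. By the sequence \eqref{cohomology} there is some $w\in S_1^\delta\smallsetminus Fz$.
Squares are invariant, so \eqref{exactness} provides $y\in S_1$ with $\delta(y)=w^2$, and then $x\in S_1$ with $\delta(x)=y^2$.
In other words, \eqref{derivation} holds.

We claim that $z,w,y,x$ is a $K$-basis of $S_1$. If $w=cz$ with $c\in K$, then $\delta(c)=0$ and $c\in F$, which is excluded.
If $y\in Kz+Kw$, applying $\delta$ gives $w^2\in Kz^2+Kzw$. This is impossible on a geometrically integral quadric.
If $x\in Kz+Kw+Ky$, applying $\delta$ gives
$$
y^2\in Kw^2+Kz^2+Kzw+Kzy.
$$
This relation is then the equation of $X$, so the point $y=w=z=0$ lies on $X$.
The elements of $\delta(K)=Fz$ and the forms $\delta(y),\delta(w),\delta(z)$ all vanish at this point. By the quotient rule, $\delta:\O_X\to\O_X(1)$ vanishes there, contradiction.

\medskip
{\bf Step 3:} \emph{The equation.}
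By \eqref{exactness} again, $x^2\in\delta(S_1)$. So $x^2$ is an $F$-linear combination of the forms \eqref{six forms} in $S$.
This means that $X$ is defined by some $q_a$. We have $(a_1,a_2,a_3)\neq 0$, because $X$ is geometrically reduced over $K$. Hence $V=\Proj(S^\delta)=V(t,a)$.
\qed

\medskip
The field $K$ is determined by $V=V(t,a)$: it is the only quadratic extension over which $V$ ceases to be regular.
Indeed, $V_K$ is non-normal because $X\to V_K$ is finite and birational with conductor $z\O_X$, whereas Proposition \ref{regular} applies over every extension in which $t$ stays a non-square.
So to classify our surfaces we may fix $t$.

\begin{theorem}
\label{isomorphisms}
The surfaces $V(t,a)$ and $V(t,a')$ are isomorphic over $F$ if and only if $\Phi_{a'}(\xi',\eta',\zeta')=\lambda^8\Phi_a(\xi,\eta,\zeta)$ for some substitution
$$
\xi'=\lambda^4\xi+\mu^2\eta+\nu\zeta+r_1,\qquad\eta'=\lambda^2\eta+\mu\zeta+r_2,\qquad\zeta'=\lambda\zeta+r_3
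$$
with $\lambda\in F^\times$ and $\mu,\nu,r_1,r_2,r_3\in F$.
\end{theorem}

\proof
The quadric $X$ is the normalization of $V_K$, and $\shL$, $S$, $\delta$ are recovered from \eqref{basic sequence}.
So the two surfaces are isomorphic if and only if there is an isomorphism $S'\to S$ of graded $K$-algebras commuting with the derivations.
Such a map fixes $z=\delta(s)$. The images $w',y',x'$ of the other generators have to satisfy \eqref{derivation}.
Since $S_1^\delta=Fz+Fw$, the bases with this property are
\begin{align*}
w'&=\lambda w+r_3z,\\
y'&=\lambda^2y+r_3^2sz+\mu w+r_2z,\\
x'&=\lambda^4x+\mu^2y+(r_2^2+tr_3^4)sz+\nu w+r_1z,
\end{align*}
with parameters as in the statement. Comparing coefficients of $x^2$, we see that this defines an isomorphism $S'\to S$ if and only if $q_{a'}(x',y',w',z)=\lambda^8q_a(x,y,w,z)$.
Now set $z=1$ and compute $\xi'=x'+sy'^2$, $\eta'=y'+sw'^2$ and $\zeta'=w'$.
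\qed

\section{The \texorpdfstring{$p$}{p}-degree of del Pezzo surfaces}
\label{main section}

We now put the pieces together.

\begin{theorem}
\label{main}
Let $V$ be a regular del Pezzo surface over a field of characteristic $p>0$ that is geometrically integral but not geometrically normal.
If $K_V^2=6$, or if $K_V^2=2$ and $h^1(\O_V)\neq0$, then $p=2$ and $\pdeg(V)=1$. In all other cases $\pdeg(V)=2$.
\end{theorem}

\proof
Since $V$ is not smooth, Proposition \ref{at most two} gives $1\leq\pdeg(V)\leq 2$.
In the two listed cases we have $p=2$ by Corollary \ref{table}, and $\pdeg(V)=1$ by Proposition \ref{degree six}, Theorem \ref{normal form} and Corollary \ref{invariants}.
Conversely, suppose that $V_{F'}$ is regular with $\pdeg(F')=1$. Propositions \ref{two types} and \ref{char three}, applied to $V_{F'}$, give $p=2$.
By Proposition \ref{char two}, the invariants $K_V^2$ and $h^1(\O_V)$ are as listed.
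\qed

\begin{corollary}
\label{p-degree one}
Let $F$ be a field of characteristic $p>0$ with $\pdeg(F)\leq 1$, and let $V$ be a regular del Pezzo surface over $F$ that is not geometrically normal.
Then $p=2$, the field $F$ contains a non-square $t$, and one of the following holds:
\begin{enumerate}
\item $\rho(V)=1$, and $V\simeq V(t,a)$ for some $a$. Here $t$ may be prescribed.
\item $\rho(V)=2$, and $V$ is the blowing-up of a regular twisted form of $\PP(1,1,2)$ in its non-smooth point.
\end{enumerate}
Both cases occur over every imperfect field of characteristic two.
\end{corollary}

\proof
The field $F$ must be imperfect. A proper normal scheme with $h^0(\O)=1$ over a field of $p$-degree one is geometrically integral (\cite{S10}, Theorem 2.3).
So Theorem \ref{main} applies, and the two cases are described by Theorem \ref{normal form} and Proposition \ref{degree six}.
In the first case $K=F^{1/2}$, which contains a square root of every $t$. Existence follows from Corollary \ref{invariants} and \cite{FS}, Proposition 14.5.
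\qed

\section{Mori fiber spaces}
\label{mori}

Let $k$ be an algebraically closed field of characteristic $p>0$. By a \emph{Mori fibration} we mean a morphism $f:Z\to B$ of normal proper varieties
with $f_*\O_Z=\O_B$ and $\dim(B)<\dim(Z)$, such that $Z$ is $\mathbb{Q}$-factorial and klt, $-K_Z$ is relatively ample, and $\rho(Z)=\rho(B)+1$.
If $Z$ is a terminal threefold and $B$ is a curve, the generic fiber is a regular del Pezzo surface of Picard number one, because terminal singularities are regular in codimension two.
So Corollary \ref{p-degree one} gives:

\begin{theorem}
\label{fibrations}
Let $f:Z\to B$ be a Mori fibration from a terminal threefold to a curve. The generic fiber is geometrically non-normal if and only if $p=2$
and it is isomorphic to one of the surfaces $V(t,a)$ over $k(B)$.
\end{theorem}

\begin{theorem}
\label{no section}
Let $p=2$, and let $B$ be any smooth connected projective curve over $k$. Then there is a smooth projective threefold $Z$ with a Mori fibration $f:Z\to B$
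that has no section, and whose geometric fibers are all integral and non-normal.
\end{theorem}

\proof
Let $g$ be the genus of $B$, and let $\tilde\O=\O_B^{1/2}$. The quotient $\theta=\tilde\O/\O_B$ is invertible with $\chi(\theta)=0$, so $\deg(\theta)=g-1$.
Write $\partial:\tilde\O\to\theta$ for the projection, and also for its twists by invertible sheaves.
Locally $\tilde\O=\O_B[s]$, where $t=s^2$ is a function such that $dt$ has no zeros.

Choose an invertible sheaf $\shN$ of degree $n\geq 2$ so large that $H^1(B,\shN^6)=0$, and that $\theta\otimes\shN^j$ is globally generated with $h^0=jn$ for all $j\geq 1$.
Then we find sections
$$
\alpha\in H^0(B,\tilde\O\otimes\shN^6)\qquad\text{and}\qquad\beta\in H^0(B,\theta\otimes\shN^7)
$$
such that $\partial\alpha\in H^0(B,\theta\otimes\shN^6)$ and $\beta$ have no common zero. Let $\gamma\in H^0(B,\theta^2\otimes\shN^8)$ be a further section, to be specified below.

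Consider the graded algebra
$$
\shS=\tilde\O\otimes\Sym(\shN^{-4}\oplus\shN^{-2}\oplus\shN^{-1}\oplus\theta).
$$
A local generator of $\shN^{-1}$ gives generators $x,y,w$ of the first three summands, and $z=\partial s$ generates the last.
The formulas \eqref{derivation} define a global derivation $\delta$ of $\shS$. Indeed, it is given by $\partial$ in degree zero,
and by the canonical identifications $\shN^{-4}=\Sym^2(\shN^{-2})$ and $\shN^{-2}=\Sym^2(\shN^{-1})$ in degree one. Likewise,
$$
q=x^2+\alpha w^2+(\partial\alpha)zy+\beta zw+\gamma z^2
$$
is a global section of $\shS_2\otimes\shN^8$. Locally it is the form $q_a$ with $a_1=a_4=0$, $\alpha=a_5+sa_2$, $\beta=a_3$ and $\gamma=a_6$,
and $a_2,a_3$ generate the unit ideal. Define
$$
f:Z=\Proj\big((\shS/q)^\delta\big)\lra B.
$$
Locally on $B$ we are in case (b) of Section \ref{construction}. By Proposition \ref{regular}, the projective threefold $Z$ is smooth, $-K_Z$ is relatively ample,
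and the geometric fibers are integral and non-normal. In particular $f_*\O_Z=\O_B$, and $\Pic(Z)/f^*\Pic(B)$ is the Picard group of the generic fiber.
This has rank one, by the proof of Corollary \ref{invariants}. So $f$ is a Mori fibration.

Suppose that $f$ has a section. Since $Z$ is smooth, $f$ is smooth along the section, which therefore avoids the divisor $z=0$.
By \eqref{affine part}, its base-change to $\tilde\O$ is a section of the affine quadric $q=0$, $z\neq 0$ that intertwines the derivations $\delta/z$ and $\partial/\partial s$.
The coordinates $x/z,y/z,w/z$ thus yield global sections $x_0,y_0,w_0$ of $\tilde\O\otimes\theta\otimes\shN^j$, for $j=4,2,1$ respectively, satisfying
\begin{gather}
\label{differential}
\partial w_0=0,\qquad\partial y_0=w_0^2,\qquad\partial x_0=y_0^2,\\
\label{value}
x_0^2+\alpha w_0^2+(\partial\alpha)y_0+\beta w_0=\gamma.
\end{gather}
The solutions of \eqref{differential} form an affine variety over $k$ that does not depend on $\gamma$.
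The kernel of $\partial$ on $H^0(B,\tilde\O\otimes\theta\otimes\shN^j)$ is $H^0(B,\theta\otimes\shN^j)$, of dimension $jn$.
Solving successively for $w_0,y_0,x_0$, we see that this variety has dimension at most $n+2n+4n=7n$.
The left side of \eqref{value} is a polynomial map on it. On the other hand,
$$
h^0(\theta^2\otimes\shN^8)\geq 8n+g-1>7n.
$$
So for general $\gamma$ the equations have no solution, and $f$ has no section.
\qed

\end{document}
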